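\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cs}{cs}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\CP{\mathbb{CP}}
\def\cR{\mathcal R}
\def\cT{\mathcal T}

\begin{document}

\title{Cones, Continuity, and the\\ Hitchin--Thorpe Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Atiyah and LeBrun proved a Hitchin--Thorpe inequality for Einstein $4$-manifolds with a highly regular cone singularity of constant angle along a surface. We show that, for angles below $2\pi$, it is enough for the metric to be $C^0$-asymptotic to a cone. No rate of convergence and no control of derivatives is assumed, and the angle is allowed to vary; its constancy is part of the conclusion. For other angles the same is true if the curvature is square-integrable, and examples on $\CP_2$ show that this hypothesis cannot be dropped at any angle above $2\pi$.
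\end{abstract}

\section{Introduction}

A Riemannian metric $g$ is called {\em Einstein} when $\Ric=\lambda g$ for some constant $\lambda$. A compact oriented $4$-manifold can only carry such a metric if its Euler characteristic and signature obey the Hitchin--Thorpe inequality $2\chi\pm3\tau\geq0$ \cite{bes,hit,tho}. Atiyah and LeBrun \cite{AL} found the corresponding inequality for metrics with a cone singularity along a surface, under strong assumptions on the way the metric approaches the cone. The purpose of this article is to find out which of those assumptions are needed.

Let $M$ be a smooth compact oriented $4$-manifold, and let $\Sigma\subset M$ be a compact oriented embedded surface with components $\Sigma_j$. Identify a neighborhood of $\Sigma$ with a disk bundle in the normal bundle. We write $(x^1,x^2)$ for local coordinates on $\Sigma$, $(\rho,\theta)$ for polar coordinates in the fibers, and $\vartheta=d\theta+u_a\,dx^a$ for a smooth connection form. A positive function $\beta$ and a metric $w$ on $\Sigma$ then determine a model metric
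$$\bar g=d\rho^2+\beta^2\rho^2\vartheta^2+w .$$
In \cite{AL}, $\beta$ is constant, $w$ is smooth, and $g=\bar g+\rho^{1+\varepsilon}h$, where $h$ has continuous derivatives of all orders with respect to $\partial_{x^a}$, $\partial_\theta$ and $\rho\partial_\rho$. We will call such metrics {\em regular}. By contrast, a smooth metric $g$ on $M-\Sigma$ will be called a {\em continuous edge-cone metric}, with cone angle $2\pi\beta$, if $\beta$ and $w$ are merely continuous and
\begin{equation}\label{c0}
|g-\bar g|_{\bar g}\longrightarrow0\qquad\text{as }\rho\to0 .
\end{equation}
When $\beta$ takes a constant value $\beta_j$ on each $\Sigma_j$, we set
$$I_\pm=(2\chi\pm3\tau)(M)-\sum_j(1-\beta_j)\Big(2\chi(\Sigma_j)\pm(1+\beta_j)[\Sigma_j]^2\Big).$$
The main theorem of \cite{AL} says that $I_\pm\geq0$ in the presence of a regular Einstein metric. Our main result is the following.

\begin{main}\label{A}
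Let $g$ be a continuous edge-cone metric on $(M,\Sigma)$ with $\Ric=\lambda g$ on $M-\Sigma$. Suppose that, for each $j$, either
\begin{itemize}
\item[(i)] $\beta<1$ at some point of $\Sigma_j$, or
\item[(ii)] the curvature of $g$ is square-integrable near $\Sigma_j$.
\end{itemize}
Then $\beta$ is constant on each $\Sigma_j$, the curvature is square-integrable, and
\begin{equation}\label{ht}
I_\pm\ \geq\ \frac{\lambda^2}{6\pi^2}\Vol(M,g).
\end{equation}
Equality holds for a given sign if and only if $W_\pm\equiv0$.
\end{main}

Regular metrics satisfy (ii), so this contains the theorem of \cite{AL}, in whose proof the volume term is already implicit. The main point is case (i), where nothing at all is assumed about the curvature. The threshold in (i) cannot be raised.

\begin{main}\label{B}
For every constant $\beta>1$, there is a K\"ahler--Einstein metric $g=\bar g+O(\rho^{1/\beta})$ on $\CP_2$, with cone angle $2\pi\beta$ along a smooth conic, that violates \eqref{ht}. If $\beta>3/2$, then even $I_-<0$.
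\end{main}

Both theorems reflect a curvature estimate that holds for large angles as well as small ones. Its exponent is sharp for the examples of Theorem \ref{B}.

\begin{main}\label{C}
Let $g$ be an Einstein continuous edge-cone metric, and suppose that $\beta(x_0)\notin\ZZ$. For each $\mu<\min\{2,1/\beta(x_0)\}$, the curvature tensor satisfies $|\cR|=O(\rho^{\mu-2})$ near $x_0$.
\end{main}

Atiyah and LeBrun also asked whether the cone angle of an Einstein metric can vary along $\Sigma$. De Borbon \cite{dB} recently showed that it cannot in the K\"ahler case, assuming only uniform comparison with a model metric. Theorem \ref{A} gives an answer without the K\"ahler condition. With control of one derivative, a short argument covers all angles and all dimensions.

\begin{main}\label{D}
Let $g$ be an Einstein continuous edge-cone metric, in any dimension. Suppose that the components of $g$ in the coframe $dx^a,d\rho,\rho\,d\theta$ have bounded $x$-derivatives, and that their derivatives with respect to $\partial_\theta$ and $\rho\partial_\rho$ tend to zero with $\rho$. Then $\beta$ is locally constant.
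\end{main}

This applies to the variable-angle analogues of regular metrics, even with $\rho^{1+\varepsilon}$ replaced by $\rho^\varepsilon$.

Earlier work on these questions relies on more structure. For K\"ahler--Einstein cone metrics with $\beta<1$, regularity comes from the complex Monge--Amp\`ere equation \cite{CW}, and Chern number inequalities were proved by Song and Wang \cite{SW}. LeBrun \cite{L} obtained Seiberg--Witten obstructions for regular metrics with $\beta=1/p$. The removability theorems of Antonelli and Sz\'ekelyhidi \cite{AS} for rough Einstein metrics concern singular sets of codimension greater than two.

In \S\ref{integrals} we extend the integral formul{\ae} of \cite{AL} to metrics with square-integrable curvature, without using the Einstein equation. The heart of the article is \S\ref{decay}, where we prove Theorem \ref{C}. Theorems \ref{A} and \ref{D} are proved in \S\ref{angles}, and Theorem \ref{B} in \S\ref{conics}.

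Three questions are not settled here. We do not know whether (i) can be weakened to $\beta\leq1$; for $\beta\equiv1$ this is a removable singularity problem for continuous metrics. We do not know whether the weaker inequality $I_\pm\geq0$ can fail for $1<\beta\leq3/2$. Nor do we know whether Theorem \ref{D} needs its hypothesis on derivatives when $\beta\geq1$.

\section{Curvature Integrals and Holonomy}\label{integrals}

For $x_0\in\Sigma$, freezing coefficients in a local trivialization gives the flat metric
$$g_{x_0}=d\rho^2+\beta(x_0)^2\rho^2d\theta^2+w_{ab}(x_0)\,dx^adx^b .$$
We call a continuous edge-cone metric {\em tame} if, for all $x_0\in\Sigma$ and $k\geq0$,
$$\rho^k|\nabla^k(g-g_{x_0})|\to0\qquad\text{as }(x,\rho)\to(x_0,0),$$
where norms and derivatives are those of $g_{x_0}$. Tameness implies $\rho^2|\cR|\to0$, which falls well short of $\cR\in L^2$.

\begin{thm}\label{formula}
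If $g$ is tame and $\cR\in L^2$, then $\beta$ is locally constant, and
\begin{equation}\label{gb}
I_\pm=\frac1{4\pi^2}\int_M\Big(\frac{s^2}{24}+2|W_\pm|^2-\frac{|\mathring{\Ric}|^2}{2}\Big)d\mu .
\end{equation}
\end{thm}

For regular metrics this is \cite[Theorems 2.1 and 2.2]{AL}, and we will reduce to that case. The method comes from the theory of singular connections due to Sibner and Sibner \cite{SS} and Kronheimer and Mrowka \cite{KM}.

By a {\em circle} we mean a fiber of $\pi:N_r=\{\rho=r\}\to\Sigma$, and $\overline f$ denotes the mean of $f$ over circles. Given a metric connection with curvature $F$, let $H(p)$ be its holonomy around the circle through $p$. The derivative of $H$ in a $\theta$-invariant direction $Y$ is obtained by integrating $F(Y,\partial_\theta)$, transported to $p$, around the circle. Hence
\begin{equation}\label{hol}
\nabla_{\partial_\theta}H=0,\qquad|\nabla H|\leq C\rho\,\overline{|F|}.
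\end{equation}
Set $\kappa(r)=r^2\int_\Sigma\overline{|F|^2}(x,r)\,dx$. If $F\in L^2$, then $\int_0\kappa(r)\,dr/r<\infty$, so $\kappa(r)\to0$ along some sequence $r\to0$.

\begin{lem}\label{const}
If $g$ is tame and $\cR$ is square-integrable near $x_0\in\Sigma$, then $\beta$ is constant near $x_0$.
\end{lem}

\begin{proof}
For the Levi-Civita connection, $\tr H(x,r)\to2+2\cos2\pi\beta(x)$ uniformly. By \eqref{hol}, the $x$-derivatives of $\tr H(x,r)$ tend to zero in $L^2$ near $x_0$ along a sequence $r\to0$. Thus $\cos2\pi\beta$ is constant near $x_0$, and so is the continuous function $\beta$.
\end{proof}

Now let $E\to M-\Sigma$ be an oriented Euclidean bundle of rank $3$, and identify $\mathfrak{so}(E)$ with $E$ by the cross product.

\begin{lem}\label{cw}
Let $A_0,A_1$ be metric connections on $E$ such that $F_i\in L^2$, $\rho^2|F_i|$ is bounded, and $\rho|A_1-A_0|\to0$. Suppose that $H_i-\exp(-2\pi\gamma\omega)\to0$ uniformly, where $\omega$ is a continuous unit section near $\Sigma$ and $\gamma\in[-\frac12,\frac12]$ is locally constant. Then
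$\int\langle F_1\wedge F_1\rangle=\int\langle F_0\wedge F_0\rangle$.
\end{lem}

\begin{proof}
Outside the tube of radius $r$, the two integrals differ by $\pm\cs(A_1,A_0)$, where
$$\cs(A+a,A)=\int_{N_r}\big\langle a\wedge(2F_A+d_Aa+\tfrac13[a\wedge a])\big\rangle .$$
This expression is additive in chains of connections, and is unchanged when one connection is moved by a gauge transformation homotopic to the identity. We let $r\to0$ along a sequence for which $\kappa(r)\to0$ for both connections.

The exponential map is a local diffeomorphism at $-2\pi\gamma\omega$. Near $\Sigma$ we can therefore write $H_i=\exp(-2\pi\Phi_i)$, with $\Phi_i-\gamma\omega\to0$, and $\Phi_i$ then satisfies \eqref{hol}. The operator $\nabla^{A_i}_{\partial_\theta}-\Phi_i$ has trivial holonomy, so it generates a lift of the circle action to $E$. The two lifts differ by $o(1)$. Averaging and taking the orthogonal part gives a gauge transformation over $N_r$, uniformly close to the identity, which intertwines them. After applying it, we have $E|_{N_r}=\pi^*E'$ and
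$$A_i=\pi^*B_i+\Phi_i\vartheta+a_i,$$
where $B_i$ is a connection on $E'\to\Sigma$, $\Phi_i$ is a section of $E'$, and $a_i$ is horizontal with $\overline{a_i}=0$.

Drop the index for the moment. On horizontal vectors, $\partial_\theta a=\iota_{\partial_\theta}F+d_A\Phi$ and $d_B\Phi=\overline{d_A\Phi}$. So \eqref{hol} gives
$$|a|+|d_B\Phi|\leq Cr\overline{|F|},\qquad|\partial_\theta a|\leq Cr\big(|F|+\overline{|F|}\big).$$
Averaging the horizontal part of $F$, and using $r^2|F|\leq C$, we also get $|F_B|\leq C(1+\overline{|F|})$.

In $\cs(A,\pi^*B+\Phi\vartheta)$, the linear term vanishes because $\overline a=0$, the cubic term vanishes because $a$ is horizontal, and the quadratic term involves only $a$ and its covariant $\theta$-derivative. This quantity is therefore $O(\kappa(r))$. Moreover, $\cs(\pi^*B_1,\pi^*B_0)=0$ for reasons of dimension, while
\begin{equation}\label{local}
\cs(\pi^*B+\Phi\vartheta,\pi^*B)=\pm2\pi\int_\Sigma\langle\Phi,2F_B+\Phi\,d\vartheta\rangle .
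\end{equation}
It remains to show that the two versions of \eqref{local} differ by $o(1)$.

Radial integration of \eqref{hol} shows that $|\Phi|-|\gamma|$ has $L^2(\Sigma)$ norm at most $C\int_0^r\sqrt\kappa\,d\rho=o(r)$, whereas $\|F_B\|_{L^2}\leq C/r$. A component of $\Sigma$ with $\gamma=0$ thus contributes $o(1)$. On a component with $\gamma\neq0$, put $n=\Phi/|\Phi|$. We may replace $\Phi$ by $|\gamma|n$ in \eqref{local}, with error $o(1)$. Up to a fixed sign, $\int\langle n,F_B\rangle$ is $2\pi$ times the Euler number of $n^\perp$, plus an error $O(\int|d_Bn|^2)=O(\kappa(r))$. Since $n_0$ and $n_1$ are uniformly close, the two Euler numbers agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
By Lemma \ref{const}, $\beta$ is locally constant. Choose $g_0$ equal to $d\rho^2+\beta^2\rho^2\vartheta^2+w_0$ near $\Sigma$, with $w_0$ smooth. This metric is tame and has bounded curvature. It satisfies \eqref{gb} by \cite{AL}; different angles on different components cause no difficulty, since the corrections come from disjoint tubes.

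Identify $(TM,g)$ with $(TM,g_0)$ by the positive self-adjoint isometry between them. For the frozen metrics, this isometry is a constant linear map in the $x$-variables, and so is parallel. Tameness therefore shows that the two Levi-Civita connections differ by $o(1/\rho)$. On $\Lambda^\pm$, both holonomies tend to the rotation through $2\pi\beta$ about the axis spanned by $\beta\rho\,d\rho\wedge\vartheta\pm d\mu_{w_0}$. The integrand of \eqref{gb} is a fixed multiple of the Pontrjagin form of $\Lambda^\pm$ \cite{bes}, so Lemma \ref{cw} completes the proof.
\end{proof}

\section{Cones and Curvature Decay}\label{decay}

We now bring in the Einstein equation. Its first use is to improve the coordinates.

\begin{lem}\label{tame}
An Einstein continuous edge-cone metric becomes tame after a change of tubular neighborhood chart. The change is a homeomorphism, smooth away from $\Sigma$, which fixes $\Sigma$ and moves points by $o(\rho)$.
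\end{lem}

\begin{proof}
We use Anderson's theorem \cite{and}: if a relatively compact unit ball has sufficiently small Ricci curvature, and all its sub-balls have almost Euclidean volume, then the harmonic radius at its center has a universal lower bound. For Einstein metrics, elliptic regularity then controls all derivatives in harmonic charts.

Choose coordinate balls $B_i$, with centers $p_i$ and radii $c\rho(p_i)$, so that the $\frac12B_i$ cover a punctured neighborhood of $\Sigma$ and the $10B_i$ have bounded overlap. All limits below are taken as $\rho(p_i)\to0$, after rescaling lengths by $1/\rho(p_i)$. By \eqref{c0}, $g-g_{x(p_i)}\to0$ uniformly on $10B_i$. Anderson's theorem upgrades this to smooth convergence modulo diffeomorphisms. That is, there are embeddings $\psi_i:5B_i\to M-\Sigma$, approaching the inclusion uniformly, with $\psi_i^*g-g_{x(p_i)}\to0$ in $C^\infty$. The transition maps $\psi_j^{-1}\psi_i$ are almost isometries in the $C^\infty$ sense and approach the identity uniformly, so they approach it in $C^\infty$.

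Push forward standard bump functions on the $2B_i$ by the $\psi_i$, and normalize them to obtain a partition of unity $\chi_i$. Let $\Theta(p)$ be the center of mass of the points $\psi_i^{-1}(p)$, with weights $\chi_i(p)$, for a fixed smooth metric on $M$. Then $\Theta\psi_i$ approaches the identity in $C^\infty(B_i)$. Hence $\Theta$ is a local diffeomorphism near $\Sigma$ which moves points by $o(\rho)$. It is injective near $\Sigma$, since two points with the same image lie in a common $\psi_i(B_i)$. Extended by the identity on $\Sigma$, it is a homeomorphism between neighborhoods of $\Sigma$, by invariance of domain. The metric $\Theta_*g$ is tame.
\end{proof}

Using $\Theta$ as a chart changes neither the topological pair $(M,\Sigma)$ nor $\beta$, and it multiplies $\rho$ by $1+o(1)$. We may thus assume tameness when proving Theorems \ref{A} and \ref{C}.

We will prove Theorem \ref{C} by a scaling argument of a familiar kind \cite{sim}. The difficulty is illustrated by the Ricci-flat Kasner metrics
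$$d\rho^2+\rho^{2p_0}d\theta^2+\rho^{2p_1}(dx^1)^2+\rho^{2p_2}(dx^2)^2,\qquad\textstyle\sum p_j=\sum p_j^2=1 .$$
When $p_1$ is small, these are close to a flat cone at every scale, yet $\rho^2|\cR|$ is a nonzero constant. They violate \eqref{c0}, but this only becomes visible after about $1/|p_1|$ dyadic scales, and so is lost in any blow-up limit. We will first show that such behavior is the only obstacle to decay, and then exclude it by following a flux through that many scales.

Fix a constant $\beta\notin\ZZ$ and an exponent $0\leq\mu<\min\{2,1/\beta\}$. Let $X=\{(x,\rho,\theta):x\in\RR^2,\rho>0\}$ carry the metric $g_\beta=|dx|^2+d\rho^2+\beta^2\rho^2d\theta^2$, and set
$$\hat\theta=(\beta\rho)^{-1}\partial_\theta,\qquad Q(R)=\{|x|<R,\ 0<\rho<R\}.$$
A {\em weight} will mean a function $\phi\geq0$ in $C_c^\infty(\RR^2)$ with integral $1$. Given a weight, we write
$$\langle f\rangle(\rho)=\frac1{2\pi}\int\phi(x)f(x,\rho,\theta)\,dx\,d\theta .$$
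Our convention for curvature tensors is $\cR(a,b,c,d)=g(\cR(a,b)c,d)$.

\begin{lem}\label{liouville}
Let $W$ be a divergence-free field of algebraic Weyl tensors on $X$, with $|W|\leq C\rho^{-2}(1+|x|+\rho)^\mu$. For every weight and every unit vector $v\in\RR^2$, the limits
$$k_1=\lim_{\rho\to0}\rho^2\langle W(\partial_\rho,v,v,\partial_\rho)\rangle,\qquad k_2=\lim_{\rho\to0}\rho^2\langle W(\partial_\rho,v,v,\hat\theta)\rangle$$
exist. If $k_1\geq0$ and $k_2=0$ for all choices, then $W=0$.
\end{lem}

\begin{proof}
Convolve $W$ in $x$ with a weight, and project onto the Fourier modes $\pm k$ of the circle action. It suffices to treat the resulting field, all of whose $x$-derivatives obey the same type of bound. The estimates as $\rho\to0$ below are locally uniform in $x$, and hold for all $x$-derivatives as well.

Put $\zeta=x^1+ix^2$ and $z=\rho e^{i\beta\theta}$. In the parallel spin frame defined by these local complex coordinates, $W_+$ has components $\psi_{-2},\dots,\psi_2$, where $\psi_2$ is the coefficient of $(dz\wedge d\zeta)^{\otimes2}$. The $z^j\psi_j$ are single-valued. With suitable normalizations, $\psi_0$ is real, and the divergence-free condition is the spin-two field equation \cite{PR}
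\begin{equation}\label{bianchi}
\partial_{\bar z}\psi_j=\partial_\zeta\psi_{j-1},\qquad\partial_{\bar\zeta}\psi_j=-\partial_z\psi_{j-1}\qquad(j=1,2).
\end{equation}
The remaining equations are the conjugates of these. In particular, $\psi_0$ is harmonic. The same description applies to $W_-$, with $\zeta$ replaced by $\bar\zeta$.

By \eqref{bianchi}, both $\partial_z\psi_1$ and $\partial_{\bar z}\psi_1$ are $O(\rho^{-2})$. Radial integration gives $\psi_1=O(\rho^{-1})$, and then $\psi_0=O(|\log\rho|)$. Next, each Fourier coefficient $f_l$ of $z^2\psi_2$, $l=\pm k$, satisfies
$$\partial_\rho f_l-\frac l{\beta\rho}f_l=O(\rho),\qquad f_l=O(1).$$
Fix $0<\nu<\min\{1,1/\beta\}$. It follows that $f_l=O(\rho^\nu)$ if $l\neq0$, and that $f_0=c^+(x)+O(\rho^2)$. Define $c^-$ from $W_-$ in the same way.

The limits $k_1,k_2$ only involve the mode $k=0$, and they therefore exist. If $d\zeta(v)=e^{i\varphi}$, then, up to signs and a constant factor, they are the real and imaginary parts of
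$$c^+e^{2i\varphi}+c^-e^{-2i\varphi}.$$
This expression changes sign when $v$ turns through a right angle. Our hypotheses thus force $c^\pm\equiv0$.

We now have $\psi_2=O(\rho^{\nu-2})$ for every $k$. Returning to \eqref{bianchi}, we find that $\psi_1=O(\rho^{\nu-1})$, and then that $\psi_0$ is locally bounded up to the edge $\rho=0$. The edge has zero capacity, so $\psi_0$ is weakly harmonic across it. Since $g_\beta$ is uniformly equivalent to the Euclidean metric on $\RR^4$, Moser's estimate \cite[Theorem 4.1]{HL} gives
$$\sup_{Q(R/2)}|\psi_0|\leq C\Big(R^{-4}\int_{Q(R)}|\psi_0|^{1/2}\Big)^2\leq CR^{\mu-2}.$$
Hence $\psi_0=0$. For fixed $x$, the function $z\psi_1$ is now holomorphic in $\xi=\rho^{1/\beta}e^{i\theta}$. It tends to $0$ at the origin and is $O(|\xi|^{\beta\mu})$ at infinity. Since $\beta\mu<1$, it vanishes. The same reasoning then applies to $z^2\psi_2$. Thus $W_+=0$, and similarly $W_-=0$.
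\end{proof}

For the next two lemmas, fix $R\geq2$, and let $g$ be a metric on $Q(3R)$ with
\begin{equation}\label{small}
|g-g_\beta|+\rho|\nabla^{g_\beta}(g-g_\beta)|\leq\delta,\qquad\rho^2|\cR|\leq\epsilon,\qquad0<\epsilon\leq\delta .
\end{equation}
Here $\delta$ is small, and constants may depend on $\beta$, $R$ and the weight. We must allow $\epsilon$ to be far smaller than $\delta$, so coordinate vector fields are not parallel enough for our purposes.

\begin{lem}\label{field}
There is a $g$-unit vector field $e$ on $Q(R)$ with the following properties, where $\alpha=g(e,\cdot)$, and $b(x,\rho)$ is the integral of $\alpha$ around the circle over $(x,\rho)$:
\begin{itemize}
\item[(a)] $|\nabla e|\leq C\epsilon/\rho$ and $|b|\leq C\epsilon\rho$;
\item[(b)] $e$ is within $C\delta$ of the span of $\partial_1,\partial_2$;
\item[(c)] $|e-\partial_1|\leq C\delta$ on $\{\rho=1\}$.
\end{itemize}
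\end{lem}

\begin{proof}
We work on $Q(2R)$. The holonomy $H$ is within $C\delta$ of that of $g_\beta$, which fixes $\partial_1,\partial_2$ and rotates their complement through $2\pi\beta$. Because $\beta\notin\ZZ$, the eigenvalues of $H$ near $1$ determine a $2$-plane field $\cT$ within $C\delta$ of the span of $\partial_1,\partial_2$. Let $J$ be rotation through a right angle in $\cT$, and write $H|_\cT=\exp(\gamma J)$, with $\gamma=O(\delta)$. By \eqref{hol}, $\cT$ is parallel along circles, $\gamma$ is independent of $\theta$, and both $d\gamma$ and the covariant derivative of the projection onto $\cT$ are $O(\epsilon/\rho)$. The induced connection $D$ on $\cT$ therefore has curvature $O(\epsilon/\rho^2)$.

In the slice $\theta=0$, begin at $(x,\rho)=(0,1)$ with the unit vector of $\cT$ nearest to $\partial_1$. Transport it by $D$ along the rays of the plane $\rho=1$, and then along the $\rho$-lines. Integrating the curvature gives $|De|\leq C\epsilon/\rho$ on this slice. Extend $e$ around the circles by solving $\nabla_{\partial_\theta}e=-\frac\gamma{2\pi}Je$. The solution is periodic by the definition of $\gamma$. Differentiating this equation in $x$ and $\rho$ shows that
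\begin{equation}\label{nabe}
\nabla e=-\frac\gamma{2\pi}\,d\theta\otimes Je+O(\epsilon/\rho).
\end{equation}
Properties (b) and (c) follow, since constant vector fields in the $x$-directions have covariant derivative $O(\delta/\rho)$.

For (a) we must show that $\gamma=O(\epsilon)$. If $Y$ is $\partial_\rho$ or a constant unit vector in $\RR^2$, then \eqref{nabe} gives
\begin{equation}\label{Yb}
Yb=\oint d\alpha(Y,\partial_\theta)\,d\theta=\gamma\,\overline{g(Je,Y)}+O(\epsilon).
\end{equation}
Fix $(x,\rho)$ in $Q(R)$, and put $\gamma_0=\gamma(x,\rho)$. For $|x'-x|\leq\rho$ and $\rho'\leq\rho$, we have $|\gamma(x',\rho')-\gamma_0|\leq C\epsilon(1+\log(\rho/\rho'))$. Now $g(Je,\partial_\rho)=O(\delta)$, and $b\to0$ at the edge. Integrating \eqref{Yb} radially thus yields
\begin{equation}\label{bb}
|b(x',\rho)|\leq C\rho\,(\delta|\gamma_0|+\epsilon).
\end{equation}
On the other hand, over the disk $|x'-x|\leq\rho$ at height $\rho$, the field $Je$ is within $C\delta$ of a constant unit vector $Y\in\RR^2$. There \eqref{Yb} reads $Yb=\gamma_0(1+O(\delta))+O(\epsilon)$. Integrating along a segment of length $\rho$, and comparing with \eqref{bb}, we get $|\gamma_0|\leq C(\delta|\gamma_0|+\epsilon)$. Hence $|\gamma_0|\leq C\epsilon$, and (a) follows from \eqref{nabe} and \eqref{bb}.
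\end{proof}

Fix a weight supported in $|x|<R$. For $n=\partial_\rho$ or $n=\hat\theta$, set
$$A_n(\rho)=\rho\,\langle g(\nabla_{\partial_1}e,n)\rangle .$$
These quantities are obviously $O(\epsilon)$. The next lemma is the crucial improvement.

\begin{lem}\label{flux}
Suppose also that $g$ is Einstein. If $0<t<1$ and $\log(1/t)\leq\delta^{-1/4}$, then
$$A_{\partial_\rho}(t)\leq C\epsilon\,(t+\delta^{1/4}),\qquad|A_{\hat\theta}(t)|\leq C\epsilon\,(t+\delta^{1/4}).$$
\end{lem}

\begin{proof}
Set $\ell=\sqrt\delta/\epsilon$, $t'=te^{-\ell}$, and $G=\langle\alpha(\partial_1)\rangle$. Since $e$ has unit length,
\begin{equation}\label{G}
G\leq1+C\delta,\qquad\langle|e-\partial_1|^2\rangle\leq2(1-G)+C\delta .
\end{equation}
Integration by parts in $x^1$, together with (b), gives
$$G'=\langle d\alpha(\partial_\rho,\partial_1)\rangle+O(\delta).$$
By (a) and (c), it follows that
\begin{equation}\label{Glow}
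1-G(\rho)\leq C\delta+C\epsilon\log(1/\rho)\qquad(\rho\leq1).
\end{equation}
Thus $\langle|e-\partial_1|\rangle\leq C\delta^{1/4}$ on $[t',1]$. Because $g(\nabla e,e)=0$, we have
$$\rho\,\langle d\alpha(\partial_1,n)\rangle=A_n+O(\epsilon\delta^{1/4})$$
on this interval. For $n=\hat\theta$, the left side equals $(2\pi\beta)^{-1}\int\phi\,\partial_1b\,dx$, which is $O(\epsilon\rho)$ by (a). This proves the second assertion. For $n=\partial_\rho$, we obtain
\begin{equation}\label{Gprime}
\rho\,G'=-A_{\partial_\rho}+O(\epsilon\delta^{1/4}+\delta\rho).
\end{equation}

We now show that $A_{\partial_\rho}$ is almost conserved. By Yano's identity \cite{yano}, the vector field $V=\nabla_ee-(\dv e)e$ satisfies
$$\dv V=\tr(\nabla e\circ\nabla e)-(\dv e)^2+\Ric(e,e).$$
Here $\Ric(e,e)=\lambda$, and \eqref{small} at $\rho=1$ shows that $\lambda=O(\epsilon)$. So
$$|\dv(\phi V)|\leq C(\epsilon^2\rho^{-2}+\epsilon\rho^{-1}).$$
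For $\rho\in[t',t]$, the flux of $\phi V$ through $N_\rho$ is $2\pi\beta A_{\partial_\rho}(\rho)+O(\epsilon\delta^{1/4})$, by (b) and our estimate of $e-\partial_1$. By the divergence theorem, this flux varies by at most $C(\epsilon^2\ell+\epsilon t)$ over the interval. Therefore
$$A_{\partial_\rho}(\rho)=A_{\partial_\rho}(t)+O\big(\epsilon(t+\delta^{1/4})\big)\qquad(t'\leq\rho\leq t).$$
Integrating \eqref{Gprime} over $[t',t]$ with respect to $d\rho/\rho$ now gives
$$\ell A_{\partial_\rho}(t)\leq G(t')-G(t)+C\delta+C\ell\epsilon\,(t+\delta^{1/4}).$$
But $G(t')-G(t)\leq C\delta^{3/4}$, by \eqref{G} at $t'$ and \eqref{Glow} at $t$. Since $\delta^{3/4}/\ell=\epsilon\delta^{1/4}$, the first assertion follows.
\end{proof}

\begin{prop}\label{vanish}
Let $R_i\to\infty$ and $\epsilon_i\to0^+$. Let $g_i$ be Einstein metrics on $Q(R_i)$ such that $\sup_{Q(R)}\rho^k|\nabla^k(g_i-g_\beta)|\to0$ for all $R$ and $k$, and
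$$\sup_{Q(R)}\rho^2|\cR_i|\leq\epsilon_iR^\mu\qquad(1\leq R\leq R_i).$$
Then $\cR_i/\epsilon_i\to0$ uniformly on compact subsets of $X$.
\end{prop}

\begin{proof}
The curvature of an Einstein metric satisfies $\Delta\cR=\cR*\cR$. By interior estimates, every subsequence of $\cR_i/\epsilon_i$ has a further subsequence converging smoothly on compact sets, say to $W$. The Einstein constants are $O(\epsilon_iR_i^{\mu-2})=o(\epsilon_i)$, so $W$ is trace-free. It is divergence-free by the Bianchi identity, and has the growth required in Lemma \ref{liouville}. We need only check the conditions on $k_1$ and $k_2$.

Fix a weight, and rotate the $x$-coordinates so that $v=\partial_1$. For a fixed large $R$, the bounds \eqref{small} hold with $\epsilon=C\epsilon_i$ and some $\delta=\delta_i\to0$. For $n=\partial_\rho$ or $\hat\theta$, both $\nabla_{\partial_\rho}n$ and $\nabla_{\partial_1}n$ are $O(\delta/\rho)$. Hence
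$$\cR_i(\partial_\rho,\partial_1,e,n)=\partial_\rho\,g_i(\nabla_{\partial_1}e,n)-\partial_1\,g_i(\nabla_{\partial_\rho}e,n)+O(\delta\epsilon\rho^{-2}).$$
Average this, integrate the second term by parts, and integrate over $[t,1]$:
$$t\int_t^1\langle\cR_i(\partial_\rho,\partial_1,e,n)\rangle\,d\rho=-A_n(t)+O\big(\epsilon(t+t\log(1/t)+\delta)\big).$$
Divide by $\epsilon_i$ and let $i\to\infty$ with $t$ fixed. By (a) and (c), $e\to\partial_1$ uniformly on $t\leq\rho\leq1$, so the left side converges to the same expression for $W$. As $t\to0$, that expression tends to $k_1$ or $k_2$. Lemma \ref{flux} thus gives $k_1\geq0$ and $k_2=0$, and Lemma \ref{liouville} shows that $W=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We may assume that $g$ is tame and $\mu>0$. Choose closed coordinate disks $K\subset\operatorname{int}K'$ about $x_0$, on which $\beta\notin\ZZ$ and $\mu\beta<1$. Define
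$$E(x,r)=\sup\{\rho^2|\cR|(x',\rho,\theta):|x'-x|<r,\ \rho<r\}.$$
This tends to zero uniformly with $r$. Suppose that we rescale $g$ about points of $\Sigma$ converging to $x_\infty\in K'$, at scales tending to zero, and make a linear change of the $x$-variables which normalizes $w(x_\infty)$. Tameness then gives the first hypothesis of Proposition \ref{vanish}, with $\beta=\beta(x_\infty)$.

We first claim that there are $L>1$ and $r_1>0$ such that
\begin{equation}\label{half}
E(x,r/L)\leq\tfrac12E(x,r)\qquad(x\in K',\ r\leq r_1).
\end{equation}
Otherwise there are $x_i$, $r_i\to0$, and points $(x_i',\rho_i,\theta_i)$ with $|x_i'-x_i|+\rho_i=o(r_i)$, at which $\rho^2|\cR|>\frac12E(x_i,r_i)$. Rescale by $1/\rho_i$ about $x_i'$. Proposition \ref{vanish}, with exponent $0$ and $\epsilon_i=E(x_i,r_i)$, gives a contradiction.

Now suppose that $r^{-\mu}E(x,r)$ is unbounded on $K\times(0,r_1]$, and choose $(x_i,r_i)$ along which it tends to infinity. After increasing $r_i$ if necessary, we may assume that
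$$E(x_i,Rr_i)\leq2R^\mu E(x_i,r_i)\qquad(1\leq R\leq r_1/r_i).$$
Necessarily $r_i\to0$. If $|x'-x_i|<r_i$ and $\rho<L^{-4}r_i$, then \eqref{half} gives
$$\rho^2|\cR|\leq\tfrac1{16}E(x',r_i)\leq\tfrac1{16}E(x_i,2r_i)\leq\tfrac12E(x_i,r_i).$$
The supremum defining $E(x_i,r_i)$ is therefore unchanged if we require $\rho\geq L^{-4}r_i$. After rescaling by $1/r_i$, this region lies in a fixed compact subset of $X$. That contradicts Proposition \ref{vanish}, with $\epsilon_i$ a fixed multiple of $E(x_i,r_i)$. Hence $E(x,r)\leq Cr^\mu$ on $K$, as claimed.
\end{proof}

\section{Angles and Obstructions}\label{angles}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{tame}, we may assume that $g$ is tame. Near any point where $\beta<1$, Theorem \ref{C} applies with some $\mu>1$, and so $\cR$ is square-integrable there. By Lemma \ref{const}, $\beta$ is locally constant on the set $\{\beta<1\}$. Each level set $\{\beta=c\}$ with $c<1$ is thus both open and closed. In case (i), we conclude that $\beta<1$ on all of $\Sigma_j$, and hence that (ii) holds. Theorem \ref{formula} now applies. Since $s=4\lambda$ and $\mathring\Ric=0$, it says that
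$$I_\pm=\frac{\lambda^2}{6\pi^2}\Vol(M,g)+\frac1{2\pi^2}\int_M|W_\pm|^2d\mu .\qedhere$$
\end{proof}

Since $\Lambda^\pm$ is flat exactly when $g$ is locally hyper-K\"ahler for the corresponding orientation, the equality statement of \cite{AL} also survives.

\begin{cor}
Under the hypotheses of Theorem \ref{A}, $I_\pm\geq0$. Equality holds if and only if $g$ is locally hyper-K\"ahler, compatibly with the orientation indicated by the sign.
\end{cor}

To illustrate this with an example from \cite{AL}, blow up $\CP_2$ at $k$ points off a smooth cubic $\Sigma$, where $1\leq k\leq9$. Then $I_+=9\beta^2-k$. Any Einstein metric on this pair which satisfies \eqref{c0} must therefore have $\beta(x)\geq\sqrt k/3$ at every point of $\Sigma$.

\begin{proof}[Proof of Theorem \ref{D}]
Let $\hat g$, $S$ and $h=\tr S$ be the induced metric, second fundamental form and mean curvature of $N_r$. The contracted Codazzi equation and the Einstein condition give $\dv(S-h\hat g)=0$. If $Y=Y^a(x)\partial_a$ has compact support in a coordinate chart of $\Sigma$, it follows that
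\begin{equation}\label{codazzi}
\int_{N_r}\langle S-h\hat g,\ L_Y\hat g\rangle\,d\mu_{\hat g}=0 .
\end{equation}
We compute components in the coframe $dx^a,r\,d\theta$. The first derivatives of the components of $g$ along unit vectors are $o(1/\rho)$, so the Koszul formula gives $rS=\beta^2(r\,d\theta)^2+o(1)$. Hence
$$r(S-h\hat g)=-w+o(1),\qquad d\mu_{\hat g}=r(\beta+o(1))\,d\theta\,d\mu_w .$$
The bound on $x$-derivatives shows that $\beta$ and $w$ are Lipschitz, that $L_Y\hat g$ is bounded, and that its $dx^adx^b$ part converges weakly to $L_Yw$. Letting $r\to0$ in \eqref{codazzi} therefore yields $\int\beta\,(\dv_wY)\,d\mu_w=0$. As $Y$ is arbitrary, $d\beta=0$.
\end{proof}

\section{Conics and Counterexamples}\label{conics}

The metrics of Theorem \ref{B} are $\mathbf{SO}(3)$-invariant, and belong to the class studied by Dancer and Strachan \cite{DS}. Li and Sun \cite{LS} proved that K\"ahler--Einstein cone metrics exist along a conic for $\frac14<\beta\leq1$, and Li \cite{Li} observed numerically that the family appears to continue beyond $\beta=1$. We will prove that it does, using potentials of the kind introduced by Stenzel \cite{sten}.

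The quadric $\{z_1^2+z_2^2+z_3^2=1\}\subset\CC^3$ double covers the complement of a smooth conic $\Sigma\subset\CP_2$. Its points can be written as
$$z=O\cdot\big(\cosh\tfrac r2,\ i\sinh\tfrac r2,\ 0\big),\qquad O\in\mathbf{SO}(3),\quad|z|^2=\cosh r .$$
Define left-invariant forms by $O^{-1}dO=\sigma\times{}$, so that $d\sigma_3=-\sigma_1\wedge\sigma_2$. For $r>0$, the $(1,0)$-forms are spanned by
$$\eta_1=\tfrac12dr-i\sigma_3,\qquad\eta_2=\sinh\tfrac r2\,\sigma_1+i\cosh\tfrac r2\,\sigma_2,$$
and $-\eta_1\wedge\eta_2$ is the holomorphic volume form $dz_2\wedge dz_3/z_1$. For a function $u(r)$, we have
$$i\partial\bar\partial u=-d(u'\sigma_3)=iu''\,\eta_1\wedge\bar\eta_1+\frac{iu'}{\sinh r}\,\eta_2\wedge\bar\eta_2 .$$
When $u',u''>0$, this is the K\"ahler form of
\begin{equation}\label{metric}
g=2u''\big(\tfrac14dr^2+\sigma_3^2\big)+u'\big(\tanh\tfrac r2\,\sigma_1^2+\coth\tfrac r2\,\sigma_2^2\big),
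\end{equation}
and $\Ric=g$ provided that
\begin{equation}\label{ode}
u'u''=e^{-u}\sinh r .
\end{equation}

\begin{lem}
For each $m\geq3$, equation \eqref{ode} has a solution $u=f(\cosh r)$, with $f$ smooth on $[1,\infty)$, such that $u'$ increases from $0$ to $m$.
\end{lem}

\begin{proof}
For increasing $f$, the equation is equivalent to
$$f'(y)=\Big(\frac2{y+1}\int_0^1e^{-f(1+t(y-1))}dt\Big)^{1/2}.$$
Picard iteration gives a unique smooth solution with $f(1)=u_0$, depending continuously on $u_0$. It exists for all $y\geq1$, since $0<f'\leq e^{-u_0/2}$. By \eqref{ode}, $u'$ increases to a limit $m\in(0,\infty]$, and
$$m^2=2\int_0^\infty e^{-u}\sinh r\,dr .$$
If $m\leq1$, the integral would diverge, which is absurd. So $u'>1$ at some point, and the integral converges. Dominated convergence then shows that $m$ depends continuously on $u_0$. Since $u\leq u_0+mr$, we have $m^2(m^2-1)\geq2e^{-u_0}$, and so $m\to\infty$ as $u_0\to-\infty$. Finally, the Fubini--Study solution $u=3\log\cosh r-\log9$ has $m=3$. The intermediate value theorem does the rest.
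\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Take $m=1+2\beta$. The form $i\partial\bar\partial u$ is smooth on the whole quadric. Its square vanishes nowhere, by \eqref{ode} and continuity, so it is also positive along $r=0$. It is invariant under $z\mapsto-z$, and hence defines a K\"ahler--Einstein metric on $\CP_2-\Sigma$ with $\lambda=1$.

As $r\to\infty$, the difference $m-u'$ decays exponentially, so $u-mr$ converges. Equation \eqref{ode} then gives
$$u'=m+O(e^{-2\beta r}),\qquad u''=Ce^{-2\beta r}\big(1+O(e^{-2r})\big).$$
Use $\rho=\int_r^\infty\sqrt{u''/2}\,dr$ as the radial coordinate in the normal bundle of $\Sigma$. Then $\rho$ is comparable to $e^{-\beta r}$, and $2u''=4\beta^2\rho^2(1+O(e^{-2r}))$. The orbits in $\CP_2$ are copies of $\mathbf{SO}(3)/\ZZ_2$, and $\vartheta=\pm2\sigma_3$ is a connection form for their fibration over $\Sigma$. Thus \eqref{metric} becomes
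$$g=d\rho^2+\beta^2\rho^2\vartheta^2+m(\sigma_1^2+\sigma_2^2)+O(\rho^{1/\beta}).$$

The form $\sigma_1\wedge\sigma_2\wedge\sigma_3$ gives these orbits volume $4\pi^2$, so
$$\Vol(\CP_2,g)=4\pi^2\int_0^\infty u'u''\,dr=2\pi^2(1+2\beta)^2 .$$
On the other hand, $\chi(\Sigma)=2$ and $[\Sigma]^2=4$. Therefore
$$I_-=(1+2\beta)(3-2\beta),\qquad I_--\frac{\lambda^2}{6\pi^2}\Vol(\CP_2,g)=\frac83(1+2\beta)(1-\beta).$$
The second quantity is negative for all $\beta>1$, and the first for all $\beta>3/2$.
\end{proof}

By Theorem \ref{A}, none of these metrics can have square-integrable curvature. This can also be seen directly. If $a^2$ is the coefficient of $\sigma_1^2$ in \eqref{metric}, then one of the sectional curvatures is $-a^{-1}d^2a/d\rho^2$, which is asymptotic to a nonzero multiple of $(\beta-1)\rho^{1/\beta-2}$. In particular, the exponent $1/\beta$ in Theorem \ref{C} cannot be increased.

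\end{document}
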